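\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LL}{\mathcal L}
\newcommand{\Lmin}{\mathcal L_{\min}}
\newcommand{\LO}{\mathcal L_{|\Omega}}
\newcommand{\PP}{\mathcal P}
\newcommand{\GG}{\mathcal G}
\newcommand{\Sl}{\mathcal S_\lambda}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Fl}{Fl}
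\DeclareMathOperator{\capa}{cap}
\newcommand{\IP}{\textup{\textbf{(IP)}}}
\newcommand{\BB}{\textup{\textbf{(B)}}}
\newcommand{\FB}{\textup{\textbf{(FB)}}}
\newcommand{\SC}{\textup{\textbf{(SC)}}}

\title{On the m-accretive restrictions of\\ porous medium-type operators on graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the maximal porous medium-type operator $\LL=\Delta\Phi$ on $\ell^1$ over an arbitrary weighted graph. Bianchi, Keller, Setti and Wojciechowski obtained one dense set on which $\LL$ is m-accretive by passing to a subsequence of an exhaustion. We show that the whole domain of $\LL$ is a disjoint union of dense sets with this property. Their set is one of these. We describe it explicitly and prove that it is the same for all exhaustions. As a consequence, $\LL$ is m-accretive if and only if $u+\LL u=0$ has only the trivial solution. We determine exactly for which nonlinearities this is guaranteed by stochastic completeness, by metric completeness and by bounded edge degree.

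We then show that the minimal operator always exists and identify its domain. It is m-accretive if and only if no mild solution loses mass at infinity, and this happens if and only if the graph is stochastically complete at infinity for certain measures built from the Green function and the nonlinearity. On $\Z^d$, with nonlinearity $s|s|^{m-1}$, the minimal and maximal operators agree precisely when $m\ge (d-2)/d$.
\end{abstract}

\section{Introduction}

Let $G=(X,w,\kappa,\mu)$ be an infinite connected weighted graph with formal Laplacian $\Delta$. Let $\phi\colon\R\to\R$ be continuous and increasing in the weak sense with $\phi(0)=0$, and write $\Phi u=\phi\circ u$. Our subject is the operator $\LL=\Delta\Phi$ on the maximal domain
\[
\dom(\LL)=\{u\in\ell^1(X,\mu)\mid \Phi u\in\dom(\Delta),\ \Delta\Phi u\in\ell^1(X,\mu)\}.
\]
The choice $\phi(s)=s|s|^{m-1}$ gives porous medium diffusion for $m>1$, linear diffusion for $m=1$ and fast diffusion for $0<m<1$. We set $\Sl=\id+\lambda\LL$. A restriction of $\LL$ is \emph{accretive} if $\|\Sl u-\Sl\tilde u\|_1\ge\|u-\tilde u\|_1$ on its domain for all $\lambda>0$, and \emph{m-accretive} if, in addition, every $\Sl$ maps this domain onto $\ell^1(X,\mu)$. By \cite{CL}, a densely defined m-accretive restriction generates a contraction semigroup of mild solutions of $\partial_tu+\Delta\Phi u=0$.

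In general, $\LL$ itself is not accretive. A dense set $\Omega_{(X_n)}\subseteq\dom(\LL)$ on which it is accretive was associated to each exhaustion $(X_n)$ in \cite{BSW}. Bianchi, Keller, Setti and Wojciechowski \cite[Theorem~3.11]{BKSW} then proved that every exhaustion has a subsequence for which the restriction is m-accretive. The subsequence comes from a diagonal argument. Unless $\Sl$ is injective, it is left open there whether the subsequence is needed, and whether the set and the solutions for sign-changing data depend on the choices made.

Our main result, Theorem~\ref{t:main}, settles these questions and describes the rest of the domain as well. We introduce a linear space $\PP$ of potentials, which for transient graphs is the image of $\ell^1(X,\mu)$ under the Green operator, and call $u,\tilde u\in\dom(\LL)$ equivalent if $\Phi u-\Phi\tilde u\in\PP$. Then \emph{every} equivalence class is dense, $\LL$ is m-accretive on it, and its resolvent is the limit of finite Dirichlet problems along \emph{every} exhaustion. The class $\Omega$ of $0$ equals $\Omega_{(X_n)}$ for all $(X_n)$. In particular, the number of solutions of $\Sl u=g$ depends neither on $\lambda$ nor on $g$. Thus the injectivity criterion of \cite[Theorem~3.14]{BKSW} only has to be tested at $g=0$, see Corollary~\ref{c:hom}.

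This leads to optimal conditions for the m-accretivity of $\LL$, see Theorem~\ref{t:sharp}. Stochastic completeness at infinity is sufficient exactly when $\phi$ is bounded. Completeness with respect to an intrinsic metric is sufficient exactly when $\int_{|s|\ge1}|\phi(s)|s^{-2}\,ds<\infty$. Bounded edge degree is sufficient exactly when $\phi$ grows at most linearly at infinity. The last two conditions hold throughout the fast diffusion range. We also show that the path condition of \cite[Theorem~3.16]{BKSW} is the best possible one that does not involve the edge weights, see Proposition~\ref{p:IP}. For an individual graph, our criterion for $\LL$ remains analytic rather than geometric. Remark~\ref{r:sign} shows that it cannot be reduced to positive solutions or positive subsolutions.

We next consider the minimal operator $\Lmin$, the closure of the restriction of $\LL$ to the finitely supported functions. Whether this closure always exists is left open in \cite[Section~3.3]{BKSW}. We prove that it does and compute its domain, see Theorem~\ref{t:domain}. We then characterize its m-accretivity for all graphs and all nonlinearities, see Theorem~\ref{t:min}. For $\phi(s)=s|s|^{m-1}$, the condition is that
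\[
(X,w,\kappa,e^{1/m-1}\mu)\ \text{ is stochastically complete at infinity,}
\]
where $e$ is the normalized Green function with a fixed pole, and $e=1$ for recurrent graphs. The case $m=1$ is \cite[Theorem~6.3]{BKSW}. For $m>1$, a sufficient condition involving an $\ell^1$-intrinsic metric and a lower bound on $\mu$ was given in \cite[Theorem~3.29]{BKSW}.

The same criterion characterizes conservation of mass, see Theorem~\ref{t:mass}. The closest results are due to Bianchi, Hua, Setti and Wojciechowski, who assume that $\mu(X)<\infty$ or $\limsup_{s\downarrow0}\phi(s)/s<\infty$. Under this assumption they show that stochastic completeness at infinity implies the mass balance for positive mild solutions \cite{BHSW1}, and that it is equivalent to the mass balance for all bounded positive pointwise solutions with summable data \cite{BHSW2}. Our condition is necessary and sufficient for mild solutions of any sign, with no assumption on $\mu$ or $\phi$. For these solutions, stochastic completeness of $G$ itself is in general neither necessary nor sufficient, see Examples~\ref{e:Zd} and~\ref{e:chain}.

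Several ideas have Euclidean or Riemannian antecedents. Accretivity in $L^1$ by means of sign functions is due to Brezis and Strauss \cite{BS}. On $\R^d$, solutions are selected by their behavior at infinity in B\'enilan, Brezis and Crandall \cite{BBC}. The role of $\phi^{-1}(c|x|^{2-d})$ and of the exponent $(d-2)/d$ in conservation of mass goes back to B\'enilan and Crandall \cite{BC}. Integral conditions like the one in Theorem~\ref{t:sharp}~(b) appear in Nadirashvili's Liouville theorem on manifolds \cite{Nad}, and $\ell^p$-Liouville theorems for intrinsic metrics on graphs are due to Hua and Keller \cite{HK}. For nonlinear characterizations of stochastic completeness through bounded solutions, see \cite{GIM,SZ}.

Section~\ref{s:pre} introduces the space $\PP$ and proves a Kato inequality on it. Section~\ref{s:max} contains the decomposition of $\dom(\LL)$ and the results on the maximal operator. Section~\ref{s:min} treats the minimal operator and conservation of mass.

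\section{Notation and preliminaries}\label{s:pre}

This section collects the linear theory that we need. The nonlinearity enters only through some notation.

\subsection{Graphs and function spaces}

We work in the setting of \cite{KLW,BKSW}. The set $X$ is countably infinite. The edge weight $w\colon X\times X\to[0,\infty)$ is symmetric, vanishes on the diagonal and satisfies $\sum_yw(x,y)<\infty$. The killing term $\kappa$ is positive and the measure $\mu$ is strictly positive, where \emph{positive} means $\ge0$. Graphs are connected but need not be locally finite. An \emph{exhaustion} is any increasing sequence of finite sets with union $X$.

We write $C_c(X)$ for the finitely supported functions, $\ell^1=\ell^1(X,\mu)$, $(f,h)=\sum_xf(x)h(x)\mu(x)$ and $\delta_x=1_x/\mu(x)$. The space $\dom(\Delta)$ consists of the functions $v$ for which all the seminorms
\[
|v|_x=|v(x)|+\sum_{y}w(x,y)|v(y)|,\qquad x\in X,
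\]
are finite, and
\[
\Delta v(x)=\frac1{\mu(x)}\sum_yw(x,y)(v(x)-v(y))+\frac{\kappa(x)}{\mu(x)}v(x).
\]
\emph{Convergence in $\dom(\Delta)$} means convergence in each seminorm. It implies pointwise convergence of the functions and of their Laplacians. We call $h$ \emph{harmonic} if $\Delta h=0$.

For $\eta\in C_c(X)$ and $v\in\dom(\Delta)$, we have $\Delta\eta\in\ell^1$ and Green's formula \cite[Proposition~1.5]{KLW}
\begin{equation}\label{green}
(\Delta v,\eta)=(v,\Delta\eta)=\frac12\sum_{x,y}w(x,y)(v(x)-v(y))(\eta(x)-\eta(y))+\sum_x\kappa(x)v(x)\eta(x).
\end{equation}
We also use the \emph{minimum principle}: if $K$ is finite, $V\ge0$, $(\Delta+V)v\ge0$ on $K$ and $v\ge0$ off $K$, then $v\ge0$. Indeed, a strictly negative minimum would propagate along a path leaving $K$. In particular, linear Dirichlet problems on finite sets are uniquely solvable.

For $t\in\phi(\R)$, we let
\[
\beta(t)=\min\{|s|\mid\phi(s)=t\}.
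\]
If $t>0$, then $\beta(t)>0$ and $\phi(\beta(t))=t$, so that
\begin{equation}\label{beta}
\phi(s)<t\ \Longrightarrow\ s<\beta(t)\qquad\text{and}\qquad\phi(s)>t\ \Longrightarrow\ s>\beta(t).
\end{equation}
By \emph{reflection} we mean replacing $\phi$ by $-\phi(-\,\cdot\,)$ and $u$ by $-u$.

\subsection{Additional assumptions}

None of the following conditions is assumed unless stated.
\begin{itemize}[leftmargin=3.5em]
\item[\IP] Every infinite path of distinct vertices has infinite measure. \hfill(``Infinite paths'')
\item[\BB] $\sup_x\mu(x)^{-1}\sum_yw(x,y)<\infty$. \hfill(``Bounded edge degree'')
\item[\FB] There is a pseudo-metric $\varrho$ with finite balls such that $\sum_yw(x,y)\varrho(x,y)^2\le C\mu(x)$ for some $C$ and all $x$. \hfill(``Finite intrinsic balls'')
\item[\SC] Every bounded $z\ge0$ with $(\Delta+\alpha)z\le0$ vanishes, for some $\alpha>0$. \hfill(``Stochastic completeness at infinity'')
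\end{itemize}
By \cite[Theorem~1]{KL}, \SC{} does not depend on $\alpha$ and agrees with the usual definition. For a strictly positive function $V$, we let
\[
G[V]=(X,w,\kappa,V\mu).
\]
Thus, $G[V]$ satisfies \SC{} if and only if every bounded $z\ge0$ with $(\Delta+V)z\le0$ vanishes. This property persists when $V$ is increased or multiplied by a strictly positive constant.

\subsection{The space of potentials}

Fix $o\in X$ and let $K\ni o$ be finite. Let $e_K$ be the function supported in $K$ that equals $1$ at $o$ and is harmonic on $K\setminus\{o\}$. For $f\in\ell^1$, let $R_Kf$ be the function supported in $K\setminus\{o\}$ with $\Delta R_Kf=f$ on $K\setminus\{o\}$. By the minimum principle, $0\le e_K\le1$ and $e_K$ increases with $K$. Likewise, for $f\ge0$, the function $r=R_Kf$ is positive and increases with $K$.

In the latter case, $(\Delta r,1)=\sum\kappa r\ge0$, while $\Delta r=f$ on $K\setminus\{o\}$ and $\Delta r\le0$ elsewhere. Hence $-\mu(x)\Delta r(x)\le\|f\|_1$ for every $x$, that is,
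\[
\sum_yw(x,y)r(y)\le\Big(\kappa(x)+\sum_yw(x,y)\Big)r(x)+\|f\|_1 .
\]
Starting from $r(o)=0$ and iterating along a path from $o$ to $x$, we find constants $C_x$ independent of $K$ such that
\begin{equation}\label{Rbound}
|R_Kf|_x\le C_x\|f\|_1 .
\end{equation}
This extends to all $f\in\ell^1$ by splitting $f$ into its positive and negative parts. By monotone convergence, the limits
\[
e=\lim_ne_{X_n}\qquad\text{and}\qquad Rf=\lim_nR_{X_n}f
\]
exist in $\dom(\Delta)$ and do not depend on the exhaustion $(X_n)$. We have $\Delta Rf=f$ off $o$, and $\Delta e=\capa(o)\delta_o$ with a constant $\capa(o)\ge0$. Connectedness gives $0<e\le1$. The graph is \emph{transient} if $\capa(o)>0$ and \emph{recurrent} otherwise. In the recurrent case, $e=1$ and $\kappa=0$, as one sees by propagating the maximum of $e$ from $o$.

\begin{definition}[Potentials]
We let $\PP=\{te+Rf\mid t\in\R,\ f\in\ell^1\}$.
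\end{definition}

Every $v\in\PP$ satisfies $\Delta v\in\ell^1$ and $v=v(o)e+R\Delta v$. The following lemma is the reason why exhaustions play no role later on.

\begin{lemma}\label{l:approx}
Let $(X_n)$ be any exhaustion, $v\colon X\to\R$ and $f\in\ell^1$. Then the following are equivalent:
\begin{enumerate}[\upshape(i)]
\item $v\in\PP$ and $\Delta v=f$.
\item There are $v_n$ supported in $X_n$ with $v_n\to v$ pointwise and $1_{X_n}\Delta v_n\to f$ in $\ell^1$.
\end{enumerate}
In particular, the vector space $\PP$ contains $C_c(X)$ and does not depend on $o$.
\end{lemma}

\begin{proof}
We may assume that $o\in X_n$ for all $n$.

(i) $\Longrightarrow$ (ii): The functions $v_n=v(o)e_{X_n}+R_{X_n}f$ converge to $v$ in $\dom(\Delta)$. Hence $\Delta v_n(o)\to f(o)$, while $\Delta v_n=f$ on $X_n\setminus\{o\}$.

(ii) $\Longrightarrow$ (i): Let $f_n=1_{X_n}\Delta v_n$. Uniqueness for the Dirichlet problem on $X_n\setminus\{o\}$ gives $v_n=v_n(o)e_{X_n}+R_{X_n}f_n$. By \eqref{Rbound}, this converges to $v(o)e+Rf$ in $\dom(\Delta)$. Thus $v\in\PP$ and $\Delta v=\lim\Delta v_n=f$ pointwise.
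\end{proof}

We now identify $\PP$ in the transient case.

\begin{lemma}\label{l:greenop}
Every $v\in\PP$ satisfies $(\Delta v,e)=\capa(o)v(o)$. If $G$ is transient, then $\Delta\colon\PP\to\ell^1$ is bijective. Its inverse, the Green operator $\GG$, preserves positivity, $\GG\delta_o=e/\capa(o)$, and for every $f\in C_c(X)$ there is $C>0$ with $\GG f\le Ce$.
\end{lemma}

\begin{proof}
With $v_n=v(o)e_{X_n}+R_{X_n}\Delta v$, Green's formula gives $(\Delta v_n,e_{X_n})=v(o)\mu(o)\Delta e_{X_n}(o)$. The first claim follows in the limit.

Let $\capa(o)>0$. Given $f\in\ell^1$, exactly one $t$ makes $\Delta(te+Rf)$ equal to $f$ at $o$, and hence everywhere. This proves bijectivity. Let $e^x\in\PP$ be the analogue of $e$ with base point $x$. Injectivity gives $\capa(x)>0$ and $\GG\delta_x=e^x/\capa(x)$. The first claim with base point $x$ reads $\GG f(x)=(f,e^x)/\capa(x)$, so $\GG$ preserves positivity. Finally, the minimum principle on $K\setminus\{x\}$ gives $e^x_K\le e/e(x)$, so $e^x\le e/e(x)$. The last claim follows by linearity.
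\end{proof}

\subsection{Kato inequality and flux at infinity}

The next lemma replaces the comparison principles that require assumptions on the graph.

\begin{lemma}[Kato inequality]\label{l:kato}
If $v\in\PP$ and $\{v>0\}\subseteq A\subseteq\{v\ge0\}$, then
\[
(\Delta v,1_A)\ge\sum_x\kappa(x)v^+(x).
\]
In particular, if $z\in\PP$ and $\Delta z<0$ on $\{z>0\}$, then $z\le0$.
\end{lemma}

\begin{proof}
For $v\in C_c(X)$ this follows from \eqref{green}, since $(v(x)-v(y))(1_A(x)-1_A(y))\ge0$.

In general, take $v_n$ as in Lemma~\ref{l:approx}, a finite set $E$ and $\eps>0$. Set
\[
\theta=1_{E\cap A}-1_{E\setminus A},\qquad z_n=v_n+\eps\theta,\qquad A_n=\{z_n>0\}.
\]
For large $n$, we have $A_n\subseteq X_n$, $A_n\cap E=A\cap E$ and $z_n^+\ge v^+$ on $E$. Therefore,
\[
\sum_{E}\kappa v^+\le(\Delta z_n,1_{A_n})\le(\Delta v,1_A)+\|1_{X\setminus E}\Delta v\|_1+\|1_{X_n}\Delta v_n-\Delta v\|_1+\eps\|\Delta\theta\|_1 .
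\]
Let $n\to\infty$, then $\eps\to0$, and then $E\nearrow X$.
\end{proof}

Applying the lemma to $v$ and $-v$ gives
\begin{equation}\label{katoabs}
\sum\kappa|v|\le(\Delta v,\sgn v)\le\|\Delta v\|_1\qquad\text{for }v\in\PP.
\end{equation}
We can thus define a linear functional on $\PP$, the \emph{flux at infinity}, by
\[
\Fl(v)=(\Delta v,1)-\sum\kappa v .
\]
It vanishes on $C_c(X)$ by \eqref{green} and satisfies
\begin{equation}\label{flux}
|\Fl(v)|\le2\|\Delta v\|_1\qquad\text{and}\qquad\Fl(v)\ge0\ \text{ for }v\ge0,
\end{equation}
the latter by Lemma~\ref{l:kato} with $A=X$. If $G$ is recurrent, then $\Fl=0$ by Lemma~\ref{l:greenop}.

\section{Accretivity and m-accretivity of the maximal operator}\label{s:max}

We first decompose $\dom(\LL)$ into sets on which $\LL$ is m-accretive. We then ask when there is only one such set.

\subsection{The sets $\Omega(a)$ and the restrictions of $\LL$}

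\begin{definition}[The classes $\Omega(a)$]
For $a\in\dom(\LL)$, we let
\[
\Omega(a)=\{u\in\ell^1\mid\Phi u-\Phi a\in\PP\}\qquad\text{and}\qquad\Omega=\Omega(0).
\]
\end{definition}

Since $\PP$ is a vector space and $\Delta\PP\subseteq\ell^1$, these sets form a partition of $\dom(\LL)$. For comparison, the set $\Omega_{(X_n)}$ of \cite[Definition~3.2 and Remark~3.3]{BKSW} consists of those $u\in\dom(\LL)$ for which there are $u_n$ supported in $X_n$ with $u_n\to u$ and $1_{X_n}\LL u_n\to\LL u$ in $\ell^1$.

To treat all classes at once, we allow the nonlinearity to depend on the vertex. Let $\psi_x\colon\R\to\R$, $x\in X$, be continuous and increasing with $\psi_x(0)=0$. Write $\Psi u(x)=\psi_x(u(x))$ and $\Omega_\Psi=\{u\in\ell^1\mid\Psi u\in\PP\}$. The construction of the majorant in Step~2 below is taken from \cite{BSW,BKSW}. The new point is that all limit points lie in $\Omega_\Psi$, where uniqueness holds.

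\begin{proposition}\label{p:solve}
Let $\lambda>0$ and $g\in\ell^1$.
\begin{enumerate}[\upshape(a)]
\item There is exactly one $u\in\Omega_\Psi$ with $u+\lambda\Delta\Psi u=g$. If $\tilde u$ corresponds to $\tilde g$, then $\|(u-\tilde u)^+\|_1\le\|(g-\tilde g)^+\|_1$.
\item For finite $K$, there is exactly one $u_K$ supported in $K$ with $u_K+\lambda\Delta\Psi u_K=g$ on $K$. It is increasing in $g$. For $g\ge0$, it is positive and increasing in $K$.
\item For every exhaustion, $u_{X_n}\to u$ in $\ell^1$.
\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{Step 1: Comparison.} Let $u,\tilde u\in\Omega_\Psi$, $v=\Psi u-\Psi\tilde u$ and $A=\{u>\tilde u\}$. Monotonicity gives $\{v>0\}\subseteq A\subseteq\{v\ge0\}$, so Lemma~\ref{l:kato} yields
\begin{equation}\label{comp}
\|(u-\tilde u)^+\|_1\le(u-\tilde u+\lambda\Delta v,1_A).
\end{equation}
This proves (a) except for existence.

\medskip\noindent
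\textbf{Step 2: Finite sets.} On functions supported in $K$, consider the continuous map $T_Ku=1_K(u+\lambda\Delta\Psi u)$. By \eqref{comp}, in which now $A\subseteq K$, we have $\|T_Ku-T_K\tilde u\|_1\ge\|u-\tilde u\|_1$, and $T_Ku\le T_K\tilde u$ implies $u\le\tilde u$. The range of $T_K$ is therefore closed, and it is open by invariance of domain. Hence $T_K$ is bijective.

If $g\ge0$, then $u_K\ge0$ and $\|u_K\|_1\le\|g\|_1$. For $K\subseteq K'$, we have $T_{K'}u_K=g$ on $K$ and $T_{K'}u_K\le0\le g$ on $K'\setminus K$, so $u_K\le u_{K'}$. This proves (b). It also shows that $\sup_n|u_{X_n}|\in\ell^1$ if $g\ge0$ and, symmetrically, if $g\le0$. For general $g$, the function $u_{X_n}$ lies between the solutions for $\min\{g,0\}$ and $\max\{g,0\}$. Thus $\sup_n|u_{X_n}|\in\ell^1$ in all cases.

\medskip\noindent
\textbf{Step 3: The limit.} By Step~2 and dominated convergence, every subsequence of $(u_{X_n})$ has a further subsequence converging pointwise and in $\ell^1$ to some $u$. Along it, $\Psi u_{X_n}\to\Psi u$ pointwise and
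\[
1_{X_n}\Delta\Psi u_{X_n}=\lambda^{-1}1_{X_n}(g-u_{X_n})\to\lambda^{-1}(g-u)\quad\text{in }\ell^1 .
\]
Lemma~\ref{l:approx} gives $u\in\Omega_\Psi$ and $u+\lambda\Delta\Psi u=g$. By Step~1, all limit points coincide, so the whole sequence converges.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{t:main}
Let $G$ be a graph and $a\in\dom(\LL)$.
\begin{enumerate}[\upshape(a)]
\item The set $\Omega(a)$ is dense in $\ell^1$ and $\LL_{|\Omega(a)}$ is m-accretive with order preserving resolvents.
\item For $\lambda>0$, $g\in\ell^1$ and finite $K$, there is exactly one $u_K$ with $u_K=a$ off $K$ and $\Sl u_K=g$ on $K$. For every exhaustion, $u_{X_n}$ converges in $\ell^1$ to the unique solution of $\Sl u=g$ in $\Omega(a)$.
\item For every exhaustion, $\Omega_{(X_n)}=\Omega$. If $G$ is transient, then
\[
\Omega=\{u\in\ell^1\mid\Phi u=\GG f\text{ for some }f\in\ell^1\}.
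\]
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\psi_x(s)=\phi(a(x)+s)-\phi(a(x))$. Then $\Omega(a)=a+\Omega_\Psi$, and $\Sl u=g$ holds at a vertex if and only if
\[
(u-a)+\lambda\Delta\Psi(u-a)=g-\Sl a
\]
holds there. Since $g-\Sl a\in\ell^1$, Proposition~\ref{p:solve} gives (a) and (b), where density follows from $a+C_c(X)\subseteq\Omega(a)$.

For (c), Lemma~\ref{l:approx} applied to $v_n=\Phi u_n$ gives $\Omega_{(X_n)}\subseteq\Omega$. Conversely, let $u\in\Omega$ and apply (b) with $a=0$, $\lambda=1$ and $g=u+\LL u$. Then $u_{X_n}\to u$ and $1_{X_n}\LL u_{X_n}=1_{X_n}(g-u_{X_n})\to\LL u$ in $\ell^1$, so $u\in\Omega_{(X_n)}$. The last statement follows from Lemma~\ref{l:greenop}.
\end{proof}

For $a=0$, the approximations also preserve uniform bounds. Indeed, $\Delta\Phi u_K\ge0$ at a strictly positive maximum of $u_K$, and similarly at a strictly negative minimum. Hence
\begin{equation}\label{infty}
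\|u\|_\infty\le\|\Sl u\|_\infty\qquad\text{for }u\in\Omega.
\end{equation}

\begin{corollary}\label{c:hom}
The following are equivalent:
\begin{enumerate}[\upshape(i)]
\item $\LL$ is m-accretive.
\item $\dom(\LL)=\Omega$.
\item The only solution of $u+\LL u=0$ in $\dom(\LL)$ is $u=0$.
\end{enumerate}
If these fail, then $\Sl u=g$ has a continuum of solutions for every $\lambda>0$ and every $g\in\ell^1$.
\end{corollary}

\begin{proof}
By Theorem~\ref{t:main}, the equation $\Sl u=g$ has exactly one solution in each class. This gives the equivalence. Now let $a\in\dom(\LL)\setminus\Omega$ and $t\in[0,1]$. The intermediate value theorem yields $a_t$ with $|a_t|\le|a|$ and $\Phi a_t=t\Phi a$. Then $a_t\in\dom(\LL)$, and the classes $\Omega(a_t)$ are distinct because $\Phi a\notin\PP$.
\end{proof}

\subsection{Optimal conditions for the m-accretivity of $\LL$}

We now find the nonlinearities for which each of \SC, \FB{} and \BB{} forces m-accretivity. Only the growth of $\phi$ at infinity matters.

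\begin{theorem}\label{t:sharp}
Fix $\phi$.
\begin{enumerate}[\upshape(a)]
\item $\LL$ is m-accretive on every graph satisfying \SC{} if and only if $\phi$ is bounded.
\item $\LL$ is m-accretive on every graph satisfying \FB{} if and only if $\displaystyle\int_{|s|\ge1}\frac{|\phi(s)|}{s^2}\,ds<\infty$.
\item $\LL$ is m-accretive on every graph satisfying \BB{} if and only if $\displaystyle\limsup_{|s|\to\infty}\frac{\phi(s)}{s}<\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
For sufficiency, let $u\in\dom(\LL)$ and $v=\Phi u$ satisfy $u+\Delta v=0$. It is enough to show $v\le0$. Reflection then gives $v=0$, hence $u=0$, and Corollary~\ref{c:hom} applies.

\medskip\noindent
\textbf{Step 1: Sufficiency in (a) and (c).} Let $\tau>0$ and suppose that $z=(v-\tau)^+\neq0$. Where $z>0$, we have $\Delta z\le\Delta v$ and $u>\beta(\tau)$ by \eqref{beta}. Where $z=0$, we have $\Delta z\le0$. Thus
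\begin{equation}\label{subsol}
\Delta z\le-\beta(\tau)1_{\{z>0\}}.
\end{equation}
In case (a), $z$ is bounded and $(\Delta+\alpha)z\le0$ for $\alpha=\beta(\tau)/\|z\|_\infty$, contradicting \SC. In case (c), $z\le Cu^+$ for some $C$ depending on $\tau$, so $z\in\ell^1$. By \BB, the sum $\sum_{x,y}w(x,y)(z(x)-z(y))$ converges absolutely, and it vanishes by antisymmetry. Since $\kappa z\ge0$, this contradicts \eqref{subsol}.

\medskip\noindent
\textbf{Step 2: Sufficiency in (b).} By Fubini's theorem,
\begin{equation}\label{stieltjes}
\int_1^\infty\frac{d\phi(r)}{r}=\int_1^\infty\frac{\phi(s)-\phi(1)}{s^2}\,ds .
\end{equation}
Hence $I(s)=1+\int_s^\infty r^{-1}d\phi(r)$ is finite for $s>0$. Let $\chi(x)=1/I(u(x))$ if $u(x)>0$ and $\chi(x)=0$ otherwise. We claim that, for every $\eta\colon X\to\R$ and all $x,y\in X$,
\begin{equation}\label{picone}
(v(x)-v(y))\big(\chi(x)\eta(x)^2-\chi(y)\eta(y)^2\big)\ge-(\eta(x)-\eta(y))^2\big(u^+(x)+u^+(y)\big).
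\end{equation}
We may assume $v(x)>v(y)$ and $u(y)>0$, the remaining cases being trivial or symmetric. Then $u(x)>u(y)$. Put $P=I(u(x))$ and $Q=I(u(y))-I(u(x))$, so that $Q\ge(v(x)-v(y))/u(x)>0$. The Cauchy--Schwarz inequality gives
\[
\chi(y)\eta(y)^2=\frac{\eta(y)^2}{P+Q}\le\frac{\eta(x)^2}{P}+\frac{(\eta(x)-\eta(y))^2}{Q},
\]
and \eqref{picone} follows on multiplying by $v(x)-v(y)$.

Now take $\eta=(1-\varrho(o,\cdot)/r)^+\in C_c(X)$ with $r>0$. By \eqref{green}, \eqref{picone} and $\kappa v\chi\ge0$,
\[
(u,\chi\eta^2)=-(\Delta v,\chi\eta^2)\le\sum_xu^+(x)\sum_yw(x,y)(\eta(x)-\eta(y))^2\le\frac{C}{r^2}\|u\|_1 .
\]
Letting $r\to\infty$ gives $u\chi=0$. Thus $u\le0$ and $v\le0$.

\medskip\noindent
\textbf{Step 3: Necessity.} By reflection, we may assume that the condition on $\phi$ fails as $s\to+\infty$. Let $0<s_0<s_1<\cdots$ be such that $t_n=\phi(s_n)$ is strictly positive and strictly increasing, and let $\sigma_n>0$. On $X=\N_0$, let $\kappa=0$, let the only edges be those with weights $w_n=w(n,n+1)=(t_{n+1}-t_n)^{-1}$, and let
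\[
\mu(n)=\sigma_{n-1}^2w_{n-1}+\sigma_n^2w_n,
\]
where the first term is absent for $n=0$. The function $u(n)=s_n$ satisfies $\Delta\Phi u=-\delta_0$, so $\Phi u\notin\PP$ by Lemma~\ref{l:kato}. Moreover,
\[
\|u\|_1\le2\sum_n\frac{\sigma_n^2}{b_n}\qquad\text{where }b_n=\frac{t_{n+1}-t_n}{s_{n+1}}.
\]
If this sum is finite, then $u\in\dom(\LL)\setminus\Omega$ and $\LL$ is not m-accretive. It remains to choose the parameters.

For (a), take $t_n\to\infty$ and $\sigma_n^2=2^{-n}b_n$. Since $\sum_n1/w_n=\infty$, the graph is recurrent and hence satisfies \SC.

For (b), let $s_0$ be a power of $2$ with $\phi(s_0)>0$, and let $s_1<s_2<\cdots$ be those powers $2^k>s_0$ for which $\phi(2^k)>\phi(2^{k-1})$. By \eqref{stieltjes},
\[
\sum_nb_n=\sum_{2^k>s_0}\frac{\phi(2^k)-\phi(2^{k-1})}{2^k}\ge\frac12\int_{s_0}^\infty\frac{d\phi(r)}r=\infty .
\]
For $\sigma_n=b_n/(b_0+\dots+b_n)$, the Abel--Dini theorem gives $\sum_n\sigma_n=\infty$ and $\sum_n\sigma_n^2/b_n<\infty$. The path metric with edge lengths $\sigma_n$ shows that \FB{} holds.

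For (c), choose $s_n$ with $t_{n+1}\ge\max\{2t_n,2^ns_{n+1}\}$ and take $\sigma_n=1$. Then \BB{} holds and $b_n\ge2^{n-1}$.
\end{proof}

\begin{remark}[Containment]
Under \BB, Step~1 only uses $(\Phi u-\tau)^+\in\ell^1$. It therefore also covers the hypothesis $\Phi(\ell^1)\subseteq\ell^1$ of \cite[Theorem~3.17]{BKSW}.
\end{remark}

By \cite[Theorem~3.16]{BKSW}, \IP{} implies that $\LL$ is m-accretive for all $w$, $\kappa$ and $\phi$. The following converse holds.

\begin{proposition}\label{p:IP}
Suppose that $\phi\neq0$ and that $G$ does not satisfy \IP. Then there is a weight $w'$ with the same edges as $w$ such that $\LL$ is not m-accretive on $(X,w',0,\mu)$.
\end{proposition}

\begin{proof}
Let $(x_n)_{n\ge0}$ be an infinite path of finite measure. By reflection, we may assume that $\phi$ takes a value $t>0$. Let $w'(x_n,x_{n+1})=2^{n+2}$ and give all other edges strictly positive weights with total at most $1/4$. Let $v(x_n)=t(1-2^{-n-1})$ and $v=0$ off the path. Then $u=\beta(v)$ is bounded and supported on the path, so $u\in\ell^1$. Moreover, $\Phi u=v$ and $\Delta v=-t\delta_{x_0}+f$ with $\|f\|_1\le t/2$. Hence $(\Delta v,1_{\{v>0\}})<0$, and $u\in\dom(\LL)\setminus\Omega$ by Lemma~\ref{l:kato}.
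\end{proof}

\begin{remark}[Positive solutions do not decide m-accretivity]\label{r:sign}
Let $\phi(s)=s$ and $\kappa=0$. Consider vertices $x_n,y_n,z_n$, $n\ge0$, with $\mu(x_n)=\mu(y_n)=2^{-n}$, $\mu(z_n)=1$ and edge weights
\[
w(x_n,x_{n+1})=w(y_n,y_{n+1})=2^n,\qquad w(x_n,z_n)=w(y_n,z_n)=1 .
\]
In terms of $s_n=u(x_n)+u(y_n)$ and $d_n=u(x_n)-u(y_n)$, the equation $u+\Delta u=0$ reads
\[
u(z_n)=\frac{s_n}3,\quad 2^n(s_{n+1}-s_n)=\sum_{k\le n}\Big(2^{-k}+\frac13\Big)s_k,\quad 2^n(d_{n+1}-d_n)=\sum_{k\le n}(2^{-k}+1)d_k .
\]
As $|s_n|$ is increasing, $u\in\ell^1$ forces $s=0$. The solution $d$ with $d_0=1$ is increasing and satisfies $d_{n+1}\le(1+(n+1)2^{1-n})d_n$, so it is bounded. Thus $\LL$ is not m-accretive, although every non-trivial solution in $\ell^1$ changes sign.

Now delete the vertices $y_n$. For a solution, $|u(z_n)|=|u(x_n)|/2$ is again increasing, so $\LL$ is m-accretive. However, $u(x_n)=d_n$, $u(z_n)=0$ defines a non-trivial positive function in $\ell^1$ with $u+\Delta u\le0$.
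\end{remark}

\section{The minimal operator and stochastic completeness at infinity}\label{s:min}

In this section we show that $\Lmin$ is always a restriction of $\LO$ and determine when the two agree. We then translate the answer into a statement about conservation of mass.

\subsection{The domain of $\Lmin$}

Let $\LL_c$ be the restriction of $\LL$ to $C_c(X)$, and let $\Lmin$ be the closure of its graph in $\ell^1\times\ell^1$.

\begin{theorem}\label{t:domain}
For every graph and every $\phi$, the operator $\LL_c$ is closable, $\Lmin\subseteq\LO$ and
\[
\dom(\Lmin)=\{u\in\Omega\mid(\LL u,h)=0\text{ for all bounded harmonic }h\}.
\]
\end{theorem}

\begin{proof}
Let $u_n\in C_c(X)$ with $u_n\to u$ and $\LL u_n\to f$ in $\ell^1$. Choose an exhaustion such that $u_n$ is supported in $X_n$. Lemma~\ref{l:approx} gives $u\in\Omega$ and $f=\LL u$. This proves closability and $\Lmin\subseteq\LO$. If $h$ is bounded and harmonic, then $(\LL u_n,h)=0$ by \eqref{green}, so $(\LL u,h)=0$.

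Conversely, let $u$ belong to the right-hand side. By Theorem~\ref{t:main}~(c), there are $u_n$ supported in $X_n$ with $u_n\to u$ and $1_{X_n}\LL u_n\to\LL u$ in $\ell^1$. Let $h_n$ be harmonic on $X_n$ and equal to $\sgn(\LL u_n)$ off $X_n$. Then $|h_n|\le1$ by the minimum principle. Along a subsequence, $h_n$ converges pointwise to a bounded function $h$, which is harmonic by dominated convergence. Since $(\LL u_n,h_n)=(\Phi u_n,\Delta h_n)=0$, we obtain
\[
\|1_{X\setminus X_n}\LL u_n\|_1=-(1_{X_n}\LL u_n,h_n)\to-(\LL u,h)=0 .
\]
Thus $\LL u_n\to\LL u$ in $\ell^1$ along this subsequence, and $u\in\dom(\Lmin)$.
\end{proof}

\subsection{On the m-accretivity of $\Lmin$}

We first relate the flux to finite approximations. For $v$ supported in a finite set $K$, let
\[
\Lambda_K(v)=\|1_{X\setminus K}\Delta v\|_1=\sum_{y\notin K}\Big|\sum_xw(x,y)v(x)\Big| .
\]
If $v\ge0$, then $\Lambda_K(v)=-(\Delta v,1_{X\setminus K})=(\Delta v,1_K)-\sum\kappa v$. In the setting of Proposition~\ref{p:solve} with $\lambda=1$ and $g\ge0$, monotone convergence therefore gives
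\begin{equation}\label{leak}
\Lambda_{X_n}(\Psi u_{X_n})=(g-u_{X_n},1_{X_n})-\sum\kappa\Psi u_{X_n}\to\Fl(\Psi u).
\end{equation}
For linear problems this yields a version of a standard characterization of \SC.

\begin{lemma}\label{l:linear}
Let $V$ be strictly positive and let $g\in\ell^1$ be positive and non-trivial. Then there is a positive $p\in\PP$ with $(\Delta+V)p=g$. It satisfies $\Fl(p)=0$ if $G[V]$ satisfies \SC, and $\Fl(p)>0$ otherwise. If $G$ is transient, then $p\le\GG g$.
\end{lemma}

\begin{proof}
Apply Proposition~\ref{p:solve} with $\psi_x(s)=s/V(x)$ and $\lambda=1$, and let $p=\Psi u$ and $p_n=\Psi u_{X_n}$. In the transient case, $p=\GG(g-Vp)\le\GG g$.

Let $h_n=1$ off $X_n$ and $(\Delta+V)h_n=0$ on $X_n$. By the minimum principle, $h_n$ decreases to a solution $0\le h\le1$ of $(\Delta+V)h=0$ that dominates every $0\le z\le1$ with $(\Delta+V)z\le0$. Hence $h=0$ if $G[V]$ satisfies \SC. Otherwise $h\neq0$, and $h$ is strictly positive by connectedness. Green's formula gives $((\Delta+V)p_n,h_n)=0$, that is, $\Lambda_{X_n}(p_n)=(1_{X_n}g,h_n)$. By \eqref{leak}, $\Fl(p)=(g,h)$.
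\end{proof}

\begin{definition}[The graphs $G_c$]
For $c\in\phi(\R)\setminus\{0\}$, we let
\[
G_c=\Big(X,\ w,\ \kappa,\ \frac{\beta(ce)}{e}\,\mu\Big).
\]
\end{definition}

This is well defined since $0<e\le1$ and $\phi(\R)$ is an interval containing $0$. The next two lemmas compare the nonlinear problem on $G$ with the linear problem on $G_c$. In both, the error is a small multiple of $e$, which has small flux.

\begin{lemma}\label{l:incomplete}
If $G_c$ does not satisfy \SC, then there is a bounded $u\in\Omega$ with $cu\ge0$ and $\Fl(\Phi u)\neq0$.
\end{lemma}

\begin{proof}
By reflection, let $c>0$. By Lemma~\ref{l:linear}, $\Fl$ does not vanish on $\PP$, so $G$ is transient. Put
\[
\gamma=\GG\delta_o,\qquad b=c\capa(o),\qquad V=\beta(ce)/\gamma ,
\]
so that $b\gamma=ce$. Since $V$ is a constant multiple of $\beta(ce)/e$, Lemma~\ref{l:linear} gives $0\le p\le\gamma$ in $\PP$ with $(\Delta+V)p=\delta_o$ and $\Fl(p)>0$.

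Fix $0<\eps<\Fl(p)$ and let $u\in\Omega$ solve $\Sl u=\delta_o/\eps$ with $\lambda=1/(b\eps)$. Then $u$ is positive, bounded by \eqref{infty}, and $\Delta\Phi u=b\delta_o-b\eps u$. The function $z=b(p-\eps\gamma)-\Phi u\in\PP$ satisfies
\[
\Delta z=b(\eps u-Vp)-b\eps\delta_o .
\]
On $\{z>0\}$, we have $p>\eps\gamma$ and $\Phi u<b\gamma=ce$. By \eqref{beta}, $\eps u<\eps\beta(ce)=\eps V\gamma<Vp$ there, so $\Delta z<0$ on $\{z>0\}$. Lemma~\ref{l:kato} gives $z\le0$. Since $\Fl(\gamma)\le1$, we conclude from \eqref{flux} that $\Fl(\Phi u)\ge b(\Fl(p)-\eps)>0$.
\end{proof}

\begin{lemma}\label{l:complete}
Suppose that $G_c$ satisfies \SC{} for all $c\in\phi(\R)$ with $c>0$. If $u\in\Omega$ and $g=u+\LL u$ is positive and finitely supported, then $\Fl(\Phi u)=0$.
\end{lemma}

\begin{proof}
We have $u\ge0$. The claim is trivial if $G$ is recurrent, if $g=0$, or if $\phi$ vanishes on $[0,\infty)$. Otherwise, all small $c>0$ belong to $\phi(\R)$, and $\GG g\le Ce$ for some $C>0$ by Lemma~\ref{l:greenop}. Let $V=\beta(ce)/(Ce)$. Lemma~\ref{l:linear} gives $0\le p\le Ce$ in $\PP$ with $(\Delta+V)p=g$ and $\Fl(p)=0$. The function $z=\Phi u-p-ce\in\PP$ satisfies
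\[
\Delta z=Vp-u-c\capa(o)\delta_o .
\]
On $\{z>0\}$, we have $\Phi u>ce$, so $u>\beta(ce)\ge Vp$ by \eqref{beta}, and $\Delta z<0$. Lemma~\ref{l:kato} gives $z\le0$. Hence $0\le\Fl(\Phi u)\le c\Fl(e)$ by \eqref{flux}, and we let $c\to0$.
\end{proof}

Combining these lemmas gives the main result of this section.

\begin{theorem}\label{t:min}
For every graph and every $\phi$, the following are equivalent:
\begin{enumerate}[\upshape(i)]
\item $\Lmin$ is m-accretive.
\item $\Lmin=\LO$.
\item $\Fl(\Phi u)=0$ for all $u\in\Omega$.
\item $G_c$ satisfies \SC{} for all $c\in\phi(\R)\setminus\{0\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) $\Longleftrightarrow$ (ii): This holds since $\Lmin\subseteq\LO$ and $\Sl\colon\Omega\to\ell^1$ is bijective with non-expansive inverse.

(ii) $\Longrightarrow$ (iii): The flux vanishes on $C_c(X)$ and $|\Fl(\Phi u)-\Fl(\Phi\tilde u)|\le2\|\LL u-\LL\tilde u\|_1$ by \eqref{flux}.

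(iii) $\Longrightarrow$ (iv): This is Lemma~\ref{l:incomplete}.

(iv) $\Longrightarrow$ (ii): Let $u\in\Omega$ and $g=u+\LL u$. Suppose first that $g\in C_c(X)$. Let $u_n$, $\underline u_n$ and $\overline u_n$ be the solutions on $X_n$ from Proposition~\ref{p:solve}~(b), with $\Psi=\Phi$ and $\lambda=1$, for the data $g$, $\min\{g,0\}$ and $\max\{g,0\}$. Then $\underline u_n\le u_n\le\overline u_n$, so $|\Phi u_n|\le\Phi\overline u_n+|\Phi\underline u_n|$ and
\[
\|1_{X\setminus X_n}\LL u_n\|_1=\Lambda_{X_n}(\Phi u_n)\le\Lambda_{X_n}(\Phi\overline u_n)+\Lambda_{X_n}(\Phi\underline u_n).
\]
The right-hand side tends to $0$ by \eqref{leak}, Lemma~\ref{l:complete} and reflection. Since $u_n\to u$ and $1_{X_n}\LL u_n\to\LL u$ in $\ell^1$, we get $u\in\dom(\Lmin)$.

For general $g$, take $g_j\in C_c(X)$ with $g_j\to g$ in $\ell^1$. The corresponding solutions lie in $\dom(\Lmin)$ and converge to $u$ by accretivity. Their images under $\LL$ then converge to $g-u$. As $\Lmin$ is closed, $u\in\dom(\Lmin)$.
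\end{proof}

\begin{corollary}\label{c:cases}
Let $G$ be a graph.
\begin{enumerate}[\upshape(a)]
\item For $\phi(s)=s|s|^{m-1}$ with $m>0$, the operator $\Lmin$ is m-accretive if and only if $(X,w,\kappa,e^{1/m-1}\mu)$ satisfies \SC.
\item $\Lmin$ is m-accretive if $G$ is recurrent, or if $G$ satisfies \SC{} and $\limsup_{s\to0}\phi(s)/s<\infty$.
\item $\LL=\Lmin$ if and only if both operators are m-accretive. In particular, under \IP, we have $\LL=\Lmin$ if and only if all $G_c$ satisfy \SC.
\end{enumerate}
\end{corollary}

\begin{proof}
In (a), $\beta(ce)/e=|c|^{1/m}e^{1/m-1}$. In the first case of (b), $\Fl=0$. In the second case, $|\phi(s)|\le C|s|$ for $|s|\le s_0$ with suitable $C,s_0>0$. This gives $\beta(ce)/e\ge\min\{|c|/C,s_0\}$, so every $G_c$ satisfies \SC. Part (c) follows from $\Lmin\subseteq\LO\subseteq\LL$, Corollary~\ref{c:hom}, Theorem~\ref{t:min} and \cite[Theorem~3.16]{BKSW}.
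\end{proof}

The hypotheses of \cite[Theorem~3.29]{BKSW} imply \IP{} and, by \cite[Theorems~3.27 and~6.3]{BKSW}, also \SC. That result is thus a special case of (b) and (c). In the next two examples, $\phi(s)=s|s|^{m-1}$, $\kappa=0$ and $\mu=1$, so that \IP{} holds.

\begin{example}[The lattice]\label{e:Zd}
On $\Z^d$ with standard weights,
\[
\LL=\Lmin\qquad\text{if and only if}\qquad m\ge\frac{d-2}{d}.
\]
For $d\le2$, the graph is recurrent. For $d\ge3$ and $o=0$, the function $e$ is comparable to $(1+|x|)^{2-d}$, see \cite[Theorem~4.3.1]{LL}. If $m<(d-2)/d$, then $u=e^{1/m}\in\ell^1$, so $u\in\Omega$ and $\Fl(\Phi u)=\capa(o)>0$.

If $m\ge(d-2)/d$, then $V=e^{1/m-1}$ is bounded below by a multiple of $(1+|x|^2)^{-1}$. Hence $\xi=\log(1+|x|^2)$ satisfies $|\Delta\xi|\le CV$. Let $z\ge0$ be bounded with $(\Delta+V)z\le0$, and let $\eps>0$. At a maximum point of $z-\eps\xi$, we have $Vz\le-\Delta z\le-\eps\Delta\xi\le\eps CV$. Thus $z-\eps\xi\le\eps C$ everywhere, and $\eps\to0$ gives $z=0$.
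\end{example}

\begin{example}[Birth-death chains]\label{e:chain}
Let $X=\N_0$, $o=0$ and $w(n,n+1)=(n+1)^\alpha$ with $\alpha>1$. Then $e(n)$ is proportional to $\sum_{k\ge n}1/w(k,k+1)$, which is comparable to $(n+1)^{1-\alpha}$. A chain with measure $\nu$ satisfies \SC{} if and only if $\sum_n\nu(\{0,\dots,n\})/w(n,n+1)=\infty$, see \cite[Chapter~9]{KLW}. Here this means $\sum_ne(n)\nu(n)=\infty$. Taking $\nu=e^{1/m-1}$, we find that $\LL=\Lmin$ if and only if $m\ge\alpha-1$. For $\alpha>2$, the graph itself is stochastically incomplete.
\end{example}

\subsection{Conservation of mass}

By Theorem~\ref{t:main} and \cite[Theorems~I and~II]{CL}, the limit
\[
u(t)=\lim_{n\to\infty}\Big(\id+\frac tn\LO\Big)^{-n}u_0
\]
exists for all $u_0\in\ell^1$ and defines a contraction semigroup. We call $u$ the \emph{mild solution} with datum $u_0$. If $u_0\in\Omega$, then $u$ is Lipschitz with constant $\|\LL u_0\|_1$, and at every time $t>0$ of differentiability we have $u(t)\in\Omega$ and $u'(t)=-\LL u(t)$. Since $\ell^1$ has the Radon--Nikodym property, this is the case for almost every $t$.

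Following \cite{BHSW1}, we say that $u$ satisfies the \emph{mass balance} if, for all $t>0$,
\begin{equation}\label{MB}
(u(t),1)+\int_0^t\sum_x\kappa(x)\phi(u(s,x))\,ds=(u_0,1),
\end{equation}
with an absolutely convergent second term. For $\kappa=0$, this is conservation of mass.

\begin{theorem}\label{t:mass}
All mild solutions satisfy the mass balance if and only if the equivalent conditions of Theorem~\ref{t:min} hold. All positive mild solutions satisfy it if and only if $G_c$ satisfies \SC{} for all $c\in\phi(\R)$ with $c>0$.
\end{theorem}

\begin{proof}
\textbf{Step 1: Data in $\Omega$.} For $u_0\in\Omega$, integrating $u'=-\LL u$ gives
\begin{equation}\label{defect}
(u(t),1)+\int_0^t\sum\kappa\Phi u(s)\,ds=(u_0,1)-\int_0^t\Fl(\Phi u(s))\,ds .
\end{equation}
Let $\tilde u$ be a second solution with $\tilde u_0\in\Omega$, and let $v=\Phi u-\Phi\tilde u$. For almost every time, Lemma~\ref{l:kato} applied to $v$ on $\{u>\tilde u\}$ and to $-v$ on $\{u<\tilde u\}$ yields
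\[
\frac{d}{dt}\|u-\tilde u\|_1=-(\Delta v,\sgn(u-\tilde u))\le-\sum\kappa|v| .
\]
Therefore,
\begin{equation}\label{killing}
\int_0^t\sum\kappa|\Phi u(s)-\Phi\tilde u(s)|\,ds\le\|u_0-\tilde u_0\|_1 .
\end{equation}

\medskip\noindent
\textbf{Step 2: Sufficiency.} If Theorem~\ref{t:min}~(iii) holds, then \eqref{defect} gives \eqref{MB} for $u_0\in\Omega$. For $u_0\in\ell^1$, approximate $u_0$ by data in $\Omega$. The corresponding solutions $u^j$ converge to $u$ in $\ell^1$ uniformly in time, so $\kappa\Phi u^j\to\kappa\Phi u$ pointwise. By \eqref{killing}, this convergence also holds in $L^1((0,t)\times X)$, with the counting measure on $X$. Hence \eqref{MB} passes to the limit.

\medskip\noindent
\textbf{Step 3: Necessity.} Suppose that some $G_c$ does not satisfy \SC. By Lemma~\ref{l:incomplete}, there is a bounded $u_0\in\Omega$ with $cu_0\ge0$ and $\Fl(\Phi u_0)\ne0$. By \eqref{infty}, $\|u(t)\|_\infty\le\|u_0\|_\infty$. Let $t\to0$ through times of differentiability. Dominated convergence gives $\LL u(t)\to\LL u_0$ pointwise, while $\|\LL u(t)\|_1=\|u'(t)\|_1\le\|\LL u_0\|_1$. By the lemmas of Fatou and Scheff\'e, $\LL u(t)\to\LL u_0$ in $\ell^1$. Hence $\Fl(\Phi u(t))\to\Fl(\Phi u_0)\neq0$ by \eqref{flux}, and \eqref{defect} shows that \eqref{MB} fails for small $t$.

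\medskip\noindent
\textbf{Step 4: Positive solutions.} For $c>0$, the solution in Step~3 is positive, which gives necessity. For sufficiency, apply the first statement to $\max\{\phi,0\}$ in place of $\phi$. By Proposition~\ref{p:solve}, this changes neither the resolvents nor the mild solutions for positive data.
\end{proof}

In particular, on $\Z^d$ all mild solutions of $\partial_tu+\Delta(u|u|^{m-1})=0$ conserve mass if and only if $m\ge(d-2)/d$. On the chains of Example~\ref{e:chain}, they do so if and only if $m\ge\alpha-1$.

\end{document}
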